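# A short proof of the risk bounds for penalized least squares estimators of the coefficients of a diffusion

Claude

*Autonomous unpublished manuscript*

A stationary one-dimensional diffusion is sampled $n+1$ times with step $\Delta$. Comte, Genon-Catalot and Rozenholc proved that penalized least squares estimators of its drift and of its squared diffusion coefficient satisfy oracle inequalities without logarithmic loss. We derive both inequalities from a single regression bound, whose proof uses neither chaining nor coupling. The noise is controlled by one Gaussian integral, and the design by counting visits to small intervals. The penalty constants are explicit, and the largest dimension is allowed to be $o(n\Delta/\ln n)$.

## 1. Introduction

Let $(X_t)_{t\ge0}$ be a strictly stationary solution of

$$dX_t=b(X_t)\,dt+\sigma(X_t)\,dW_t, \tag{1}$$

where $W$ is a standard Brownian motion. The problem is to recover $b$ and $\sigma^2$ on a compact interval from $X_\Delta,\dots,X_{(n+1)\Delta}$, when $\Delta=\Delta_n\to0$ and $n\Delta\to\infty$. Our purpose is to give a short and complete proof of the two main results of Comte, Genon-Catalot and Rozenholc [9], their Theorems 1 and 2.

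The minimax rates in this setting are due to Hoffmann [12], whose adaptive wavelet estimators attain them up to logarithmic factors. These factors were removed in [9] by penalized least squares. The proof there has three main parts:

- For the drift, a martingale inequality is combined with the $\mathbb L^2$ chaining of Baraud *et al.* [3].
- For $\sigma^2$, a second Bernstein inequality is derived from the Burkholder–Davis–Gundy inequality with best constants. It contains a supremum norm, which calls for an $\mathbb L^2$–$\mathbb L^\infty$ chaining.
- The empirical norm is compared with the $\mathbb L^2$ norm through $\beta$-mixing, Berbee's coupling and the Gram matrix estimates of Baraud *et al.* [2].

The method has since been carried to other settings. Löcherbach *et al.* [15] study a continuously observed, non-stationary path by regeneration. Comte and Genon-Catalot [7, 8] estimate the drift on non-compact sets, and compare the norms by the matrix inequalities of Tropp [18]. For the diffusion coefficient, Schmisser [17] uses Berbee's coupling and Talagrand's inequality, and the recent work of Ella-Mintsa [11] also relies on Talagrand's inequality.

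Our proof starts from the remark that, in both problems, the noise $\xi_k$ can be written as a stochastic integral, with bracket $w_k$ say. For every bounded function $t$, however large,

$$\mathbb E\exp\Big(\sum_k\xi_k\,t(X_{k\Delta})-\frac12\sum_k w_k\,t^2(X_{k\Delta})\Big)\le1 .$$

We can therefore integrate in $t$ against a Gaussian law on a model, and this replaces both chaining arguments. The heavier tails of the squared increments now appear only in the second sum. That sum has nonnegative terms, so it is bounded, for all $t$ at once, by weighted counts of visits to small intervals. The same counts compare the norms, and they are controlled by the spectral gap of the process.

The individual tools are known. Gaussian integration of an exponential supermartingale is the method of mixtures; see de la Peña *et al.* [10] and Abbasi-Yadkori *et al.* [1]. We use it in the form given by Hsu *et al.* [13]. Deviation bounds through the norm of a Feynman–Kac operator appear in Lezaud [14], Wu [19] and Cattiaux and Guillin [5]. Comparing norms through oscillations on small intervals is the classical approach to Marcinkiewicz–Zygmund inequalities; see Bass and Gröchenig [4] for random samples. The estimators, the contrast inequality and the expansions of the increments come from [9], with one modification in Section 5.3. Apart from standard stochastic calculus, the only result that we quote for the proofs is the expression of the Dirichlet form of a one-dimensional diffusion.

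Section 2 sets out the model and the spaces. Sections 3 and 4 state the results for $b$ and for $\sigma^2$. Both are proved in Section 5, except for the counting lemma, which is the subject of Section 6.

## 2. Framework and assumptions

### 2.1. Model assumptions

We work under the assumptions of [9].

**Assumption 1.** The function $b$ is $C^1$ with at most linear growth, and $b'$ has polynomial growth. For some $r_0,R>0$ and $d\ge0$, we have $\operatorname{sgn}(x)b(x)\le-r_0|x|^d$ when $|x|\ge R$.

**Assumption 2.**

(i) The function $\sigma$ is Hölder continuous with exponent $1/2$, and $0<\sigma_0^2\le\sigma^2(x)\le\sigma_1^2$ for all $x$.

(ii) The function $\sigma$ is $C^2$, and $\sigma'$ and $\sigma''$ have polynomial growth.

**Assumption 3.** The variable $X_0$ is independent of $W$ and has the invariant density

$$\pi(x)\propto\sigma^{-2}(x)\exp\Big(2\int_0^x\frac{b(u)}{\sigma^2(u)}\,du\Big).$$

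Assumption 2(ii) is needed only for Theorem 2. We also write $\pi$ for the invariant law, and $\langle\cdot,\cdot\rangle_\pi$, $\|\cdot\|_\pi$, $\operatorname{Var}_\pi$ for the associated inner product, norm and variance. The filtration $(\mathcal F_t)$ is generated by $X_0$ and $W$. The estimation set is $A=[0,1]$, on which $0<\pi_0\le\pi(x)\le\pi_1$. The norm of $\mathbb L^2(A,dx)$ is $\|\cdot\|$, and $f_A=f\mathbb 1_A$. Constants never depend on $n$ or $\Delta$.

We record two consequences of the assumptions, for $\Delta\le1$.

*Spectral gap.* Put $\lambda=2r_0R^d/\sigma_1^2$. The function $2\operatorname{sgn}(x)b(x)/\sigma^2(x)$ is at most $-\lambda$ for $|x|\ge R$ and is bounded on $[-R,R]$. Hence, for some $c$,

$$\pi(y)\le c\,\pi(x)e^{-\lambda|y-x|}\qquad\text{whenever $x$ lies between $0$ and $y$.} \tag{2}$$

Let $g\in\mathbb L^2(\pi)$ be locally absolutely continuous, and let $g_0=g-g(0)$. Writing $g_0^2(y)=2\int_0^yg_0g'$ and using Fubini's theorem and (2), we get

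$$\|g_0\|_\pi^2\le\frac{2c}\lambda\int|g_0g'|\,d\pi\le\frac{2c}{\lambda}\|g_0\|_\pi\|g'\|_\pi .$$

This gives the Poincaré inequality $\operatorname{Var}_\pi(g)\le(2c/\lambda)^2\|g'\|_\pi^2$.

The transition semigroup $(P_t)$ is self-adjoint on $\mathbb L^2(\pi)$. Its Dirichlet form is $\frac12\|\sigma g'\|_\pi^2$, defined on the locally absolutely continuous $g\in\mathbb L^2(\pi)$ for which this is finite; see Loukianova *et al.* [16, Theorem 3.1]. The generator therefore has a spectral gap $\theta_0>0$. Put $\theta=1-e^{-\theta_0}$, so that $1-e^{-\theta_0\Delta}\ge\theta\Delta$. The spectral theorem yields

$$0\le\langle g,P_\Delta g\rangle_\pi\le\|g\|_\pi^2-\theta\Delta\operatorname{Var}_\pi(g),\qquad g\in\mathbb L^2(\pi). \tag{3}$$

*Increments.* Put $x_k=X_{k\Delta}$. For fixed $k$ and $s\in I_k=[k\Delta,(k+1)\Delta]$, write $X_s-x_k=M_s+B_s$, where

$$M_s=\int_{k\Delta}^s\sigma(X_u)\,dW_u,\qquad B_s=\int_{k\Delta}^sb(X_u)\,du .$$

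Let $M$ and $B$ be the values at $s=(k+1)\Delta$. We write $\zeta=O_L(\Delta^\alpha)$ if $(\mathbb E|\zeta|^q)^{1/q}\le C_q\Delta^\alpha$ for every $q\ge1$, uniformly in $k$ and $s$. By Hölder's inequality, these orders multiply.

By (2), all moments of $\pi$ are finite. The Burkholder–Davis–Gundy inequality, stationarity and the mean value theorem then give

$$M_s=O_L(\Delta^{1/2}),\qquad B_s=O_L(\Delta),\qquad B-\Delta b(x_k)=O_L(\Delta^{3/2}). \tag{4}$$

### 2.2. Spaces of approximation: piecewise polynomials

Fix an integer $r_{\max}\ge0$. For $m=(p,r)$, let $S_m$ consist of the functions that vanish outside $A$ and are polynomials of degree at most $r$ on each of the $2^p$ dyadic subintervals of $A$. Its dimension is $D_m=2^p(r+1)$. The collection [DP] is indexed by

$$\mathcal M_n=\{(p,r):\ p\ge0,\ 0\le r\le r_{\max},\ 2^p(r_{\max}+1)\le N_n\},\qquad N_n\le n .$$

All its members lie in $\mathcal S_n=S_{(p_n,r_{\max})}$, where $p_n$ is the largest admissible $p$. We use only the following two properties.

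**(P1)** $\sum_{m\in\mathcal M_n}e^{-D_m/2}\le4$.

**(P2)** For every $\epsilon>0$ there is an integer $\ell$, independent of $n$, such that $A$ has a partition $\mathcal J$ into at most $\ell N_n$ intervals of equal length with

$$\sum_{J\in\mathcal J}|J|\,\Big(\sup_Jt-\inf_Jt\Big)^2\le\epsilon^2\|t\|^2,\qquad t\in\mathcal S_n. \tag{5}$$

Property (P1) holds because at most $D$ models have dimension $D$, and $\sum_{D\ge1}De^{-D/2}<4$.

For (P2), cut each dyadic interval of level $p_n$ into $\ell$ equal parts. By the Cauchy–Schwarz inequality, the left side of (5) is at most $(\ell2^{p_n})^{-2}\|t'\|^2$, the derivative being taken piecewise. Differentiation is a bounded operator on polynomials of degree at most $r_{\max}$, so scaling gives $\|t'\|\le c\,2^{p_n}\|t\|$ with $c=c(r_{\max})$. Any $\ell\ge c/\epsilon$ will do.

### 2.3. Other spaces of approximation

The theorems below hold, with the same proofs, for any collection that satisfies (P1) and (P2) and is contained in a space $\mathcal S_n$ of dimension at most $N_n\le n$. This covers the two other collections considered in [9]. Each has at most one model per dimension, so (P1) holds.

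For the *trigonometric spaces* [T], Parseval's identity gives $\|t'\|\le4N_n\|t\|$. Property (P2) follows as above, with $\ell N_n$ intervals.

For the *wavelet spaces* [W] on the interval [6], $\mathcal S_n$ has dimension $2^j$ and an orthonormal basis of functions $2^{j/2}\phi(2^jx-i)$. Here $\phi$ ranges over finitely many compactly supported functions with a common modulus of continuity $\omega$. For some fixed $c$, each dyadic interval of level $j$ meets at most $c$ supports, and each support meets at most $c$ such intervals. Cut these intervals into $\ell$ equal parts. The Cauchy–Schwarz inequality then bounds the left side of (5) by $c^2\omega(1/\ell)^2\|t\|^2$, which gives (P2). The Haar case is [DP] with $r_{\max}=0$.

## 3. Adaptive estimation of the drift

For vectors of $\mathbb R^n$, put $\langle u,u'\rangle_n=n^{-1}\sum_{k=1}^nu_ku'_k$, with norm $\|\cdot\|_n$. A function $t$ is identified with the vector $(t(x_k))_{1\le k\le n}$. For a function $f$, we denote by $f_m$ the orthogonal projection of $f_A$ on $S_m$ in $\mathbb L^2(A,dx)$.

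Let $Y_k=(x_{k+1}-x_k)/\Delta$, and define

$$\hat b_m\in\arg\min_{t\in S_m}\|Y-t\|_n^2,\qquad\hat m\in\arg\min_{m\in\mathcal M_n}\big\{\|Y-\hat b_m\|_n^2+\operatorname{pen}(m)\big\}. \tag{6}$$

Ties may be broken in any measurable way.

**Theorem 1.** *Let Assumptions 1, 2(i) and 3 hold, with $\Delta\to0$ and $N_n=o(n\Delta/\ln n)$. If*

$$\operatorname{pen}(m)\ge\kappa\,\sigma_1^2\frac{D_m}{n\Delta},\qquad\kappa=1152,$$

*then there are constants $C,K',K''$ such that*

$$\mathbb E\|\hat b_{\hat m}-b_A\|_n^2\le C\inf_{m\in\mathcal M_n}\big(\|b_m-b_A\|^2+\operatorname{pen}(m)\big)+K'\Delta+\frac{K''}{n\Delta}.$$

This contains Theorem 1 of [9], where $N_n=o(n\Delta/\ln^2n)$ and $\kappa$ is an unspecified universal constant. The adaptive rates over Besov balls deduced there follow in the same way. The stronger restriction on $N_n$ that [9] imposes for [T] is not needed. We have made no attempt to optimize $\kappa$.

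## 4. Adaptive estimation of the diffusion coefficient

Let $U_k=(x_{k+1}-x_k)^2/\Delta$. Define $\hat\sigma_m^2$ and $\hat m$ by (6), with $U$ in place of $Y$ and a penalty $\widetilde{\operatorname{pen}}$. We write $\sigma_A^2=\sigma^2\mathbb 1_A$, and $\sigma_m^2$ for its projection on $S_m$.

**Theorem 2.** *Let Assumptions 1–3 hold, with $\Delta\to0$ and $N_n=o(n\Delta/\ln n)$. If*

$$\widetilde{\operatorname{pen}}(m)\ge\tilde\kappa\,\sigma_1^4\frac{D_m}{n},\qquad\tilde\kappa=32\kappa,$$

*then there are constants $C,K',K''$ such that*

$$\mathbb E\|\hat\sigma^2_{\hat m}-\sigma_A^2\|_n^2\le C\inf_{m\in\mathcal M_n}\big(\|\sigma_m^2-\sigma_A^2\|^2+\widetilde{\operatorname{pen}}(m)\big)+K'\Delta^2+\frac{K''}{n}.$$

Theorem 2 of [9] is the case $N_n\le n\Delta/\ln^2n$. The coupling argument of [9, Section 7] requires this inequality with a model-dependent constant on the right. Our weaker condition covers the theorem as stated.

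## 5. Proofs

### 5.1. A risk bound for a regression model

Let $f$ be square integrable on $A$. Consider responses $y_1,\dots,y_n$ such that

$$y_k=f(x_k)+\xi_k+\rho_k\quad\text{on }\{x_k\in A\},\qquad\xi_k=\int_{I_k}H_s\,dW_s, \tag{7}$$

where $H$ is progressively measurable. Suppose that, for some number $v>0$ and all $k$,

$$\mathbb E\big(e^{w_k/v}\mid\mathcal F_{k\Delta}\big)\le e,\qquad\text{where }w_k=\int_{I_k}H_s^2\,ds. \tag{8}$$

Define $\hat f_m$ and $\hat m$ by (6), with $y$ in place of $Y$.

**Proposition 1.** *Under Assumptions 1, 2(i) and 3, there are constants $c_0,C>0$, depending only on $b$, $\sigma$ and the collection, with the following property. Let*

$$n\ge2,\qquad\Delta\le1,\qquad N_n\le c_0\,n\Delta/\ln n. \tag{9}$$

*If (7) and (8) hold and $\operatorname{pen}(m)\ge1152\,vD_m/n$ for all $m$, then*

$$\mathbb E\|\hat f_{\hat m}-f_A\|_n^2\le\inf_{m\in\mathcal M_n}\big(66\pi_1\|f_m-f_A\|^2+16\operatorname{pen}(m)\big)+64\,\mathbb E\|\rho\|_n^2+\frac{Cv}{n}.$$

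We need two lemmas. The first fixes $c_0$ and is proved in Section 6.

**Lemma 1.** *Under (8) and (9), there is an event $\Omega_n$ with $\mathbb P(\Omega_n^c)\le C/n^2$ on which, for all $t\in\mathcal S_n$,*

$$\|t\|_\pi^2\le16\|t\|_n^2\qquad\text{and}\qquad\sum_{k=1}^nw_k\,t^2(x_k)\le9vn\|t\|_\pi^2 .$$

The second is the Gaussian integration step of [13].

**Lemma 2.** *Let $\eta$ be a random vector in $\mathbb R^D$, $\Omega$ an event and $\mu>0$. If $\mathbb E(\mathbb 1_\Omega e^{z\cdot\eta})\le e^{\mu|z|^2/2}$ for all $z\in\mathbb R^D$, then*

$$\mathbb E\big(\mathbb 1_\Omega\,e^{|\eta|^2/(4\mu)}\big)\le2^{D/2}.$$

*The same holds for conditional expectations.*

**Proof.** Integrate both sides of the hypothesis in $z$ against the law $\mathcal N(0,(2\mu)^{-1}\mathrm{Id})$, and apply Tonelli's theorem. $\square$

**Proof of Proposition 1.** Fix $m\in\mathcal M_n$ and put $\tau=576\,v/n$. For $m'\in\mathcal M_n$, let

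$$\chi_{m'}=\sup\{\langle\xi,t\rangle_n:\ t\in S_m+S_{m'},\ \|t\|_n\le1\},$$

and set

$$G=\max_{m'\in\mathcal M_n}\big(\chi_{m'}^2-\tau(D_m+D_{m'})\big)_+ .$$

*The contrast inequality.* Let $u=\hat f_{\hat m}-f_m$. By definition,

$$\|y-f_m-u\|_n^2+\operatorname{pen}(\hat m)\le\|y-f_m\|_n^2+\operatorname{pen}(m).$$

We expand the square and use (7), which is legitimate because $u$ vanishes outside $A$. This gives

$$\begin{aligned}\|u\|_n^2&\le2\langle\xi,u\rangle_n+2\langle f_A-f_m+\rho,u\rangle_n+\operatorname{pen}(m)-\operatorname{pen}(\hat m)\\&\le\tfrac34\|u\|_n^2+2\chi_{\hat m}^2+4\|f_A-f_m+\rho\|_n^2+\operatorname{pen}(m)-\operatorname{pen}(\hat m).\end{aligned}$$

Since $\operatorname{pen}(m')\ge2\tau D_{m'}$ for all $m'$, we have $2\chi^2_{\hat m}\le2G+\operatorname{pen}(m)+\operatorname{pen}(\hat m)$. Hence

$$\|\hat f_{\hat m}-f_A\|_n^2\le2\|u\|_n^2+2\|f_m-f_A\|_n^2\le66\|f_m-f_A\|_n^2+64\|\rho\|_n^2+16\operatorname{pen}(m)+16G .$$

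As $\mathbb E\|f_m-f_A\|_n^2\le\pi_1\|f_m-f_A\|^2$, it remains to show that $\mathbb EG\le Cv/n$.

*The noise on $\Omega_n$.* Fix $m'$. Let $(\psi_i)_{i\le D}$ be an $\mathbb L^2(\pi)$-orthonormal basis of $S_m+S_{m'}$, so that $D\le D_m+D_{m'}$. Put $\eta_i=\sum_k\xi_k\psi_i(x_k)$.

For $z\in\mathbb R^D$ and $t=\sum_iz_i\psi_i$, the variable $z\cdot\eta=\sum_k\xi_kt(x_k)$ is a stochastic integral with bracket $\sum_kw_kt^2(x_k)$. On $\Omega_n$ this bracket is at most $9vn|z|^2$. The exponential supermartingale therefore gives

$$\mathbb E(\mathbb 1_{\Omega_n}e^{z\cdot\eta})\le e^{9vn|z|^2/2}.$$

On $\Omega_n$, the condition $\|t\|_n\le1$ forces $|z|\le4$. Thus $\chi_{m'}\le4|\eta|/n$, that is, $\chi_{m'}^2/\tau\le|\eta|^2/(36vn)$. Lemma 2 with $\mu=9vn$ yields

$$\mathbb E\big(\mathbb 1_{\Omega_n}e^{\chi_{m'}^2/\tau}\big)\le2^{D/2}\le e^{(D_m+D_{m'})/2}.$$

Using $x_+\le e^x$ and (P1), we obtain

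$$\mathbb E(G\mathbb 1_{\Omega_n})\le\tau\sum_{m'\in\mathcal M_n}e^{-(D_m+D_{m'})/2}\le4\tau .$$

*The noise on $\Omega_n^c$.* We always have $G\le\|\xi\|_n^2$. The Burkholder–Davis–Gundy inequality and (8) give $\mathbb E\xi_k^4\le C\,\mathbb Ew_k^2\le Ce\,v^2$. By the Cauchy–Schwarz inequality,

$$\mathbb E(G\mathbb 1_{\Omega_n^c})\le\max_k(\mathbb E\xi_k^4)^{1/2}\,\mathbb P(\Omega_n^c)^{1/2}\le C'v/n .\qquad\square$$

Under the hypotheses of either theorem, (9) holds for large $n$, and it is enough to treat large $n$. Indeed, $\|\hat f_{\hat m}\|_n\le\|y\|_n$, so the risk has a finite bound for each $n$ whatever the penalty. Finitely many values of $n$ can thus be absorbed into $K''$.

### 5.2. Proof of Theorem 1

We have $Y_k=b(x_k)+\xi_k+\rho_k$, with

$$H_s=\frac{\sigma(X_s)}\Delta,\qquad\rho_k=\frac{B-\Delta b(x_k)}\Delta .$$

Since $w_k\le\sigma_1^2/\Delta$, condition (8) holds with $v=\sigma_1^2/\Delta$. By (4), $\mathbb E\rho_k^2\le C\Delta$. Proposition 1 gives the result. $\square$

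### 5.3. Proof of Theorem 2

Write $a=\sigma^2$. We use the expansion of [9, Section 4.1], but freeze $a'$ at $x_k$. This lets us keep all the martingale terms in a single integral. For $s\in I_k$, put

$$H_s=\mathbb 1_A(x_k)\,\frac{\sigma(X_s)}{\Delta}\Big(2M_s+2\Delta b(x_k)+\big((k+1)\Delta-s\big)a'(x_k)\Big).$$

*The residual.* By Itô's formula, on $\{x_k\in A\}$,

$$\Delta\,\xi_k=M^2-\int_{I_k}a(X_s)\,ds+2\Delta b(x_k)M+a'(x_k)\int_{I_k}M_s\,ds .$$

Since $\Delta U_k=(M+B)^2$, equation (7) holds for $y=U$ and $f=a$, with

$$\Delta\,\rho_k=B^2+2M\big(B-\Delta b(x_k)\big)+\int_{I_k}\big(a(X_s)-a(x_k)-a'(x_k)M_s\big)\,ds .$$

By Taylor's formula, the last integrand equals $a'(x_k)B_s+\frac12a''(\zeta_s)(M_s+B_s)^2$ for some $\zeta_s$ between $x_k$ and $X_s$. As $a'$ and $a''$ have polynomial growth, (4) shows that this is $O_L(\Delta)$. All three terms of $\Delta\rho_k$ are then $O_L(\Delta^2)$, so $\mathbb E\rho_k^2\le C\Delta^2$.

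*The bracket.* Let $c_A=\sup_A(2|b|+|a'|)$ and $v=32\sigma_1^4$. Take $n$ so large that $c_A^2\Delta\le8\sigma_1^2$. From $H_s^2\le\sigma_1^2(8M_s^2/\Delta^2+2c_A^2)$ we get

$$\frac{w_k}{v}\le\frac1\Delta\int_{I_k}\frac{M_s^2}{4\sigma_1^2\Delta}\,ds+\frac12 .$$

Since $\langle M\rangle_s\le\sigma_1^2\Delta$, we have $\mathbb E(e^{zM_s}\mid\mathcal F_{k\Delta})\le e^{\sigma_1^2\Delta z^2/2}$ for all real $z$. Lemma 2 with $D=1$ gives

$$\mathbb E\big(e^{M_s^2/(4\sigma_1^2\Delta)}\mid\mathcal F_{k\Delta}\big)\le\sqrt2 .$$

Jensen's inequality for the average over $I_k$ now yields $\mathbb E(e^{w_k/v}\mid\mathcal F_{k\Delta})\le\sqrt{2e}\le e$. This is (8), and Proposition 1 gives the result. $\square$

## 6. Proof of Lemma 1

Put $\delta=\theta\Delta\le1$.

*A Feynman–Kac bound.* Let $V$ be a bounded function such that

$$\int Vg^2\,d\pi\le\delta\operatorname{Var}_\pi(g)\qquad\text{for all }g\in\mathbb L^2(\pi). \tag{10}$$

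By (3), $0\le\langle g,P_\Delta g\rangle_\pi\le\int(1-V)g^2\,d\pi\le\int e^{-V}g^2\,d\pi$. With $h=e^{V/2}$, the self-adjoint operator $T\phi=hP_\Delta(h\phi)$ therefore has norm at most $1$. The Markov property gives

$$\mathbb E\exp\Big(\sum_{k=1}^nV(x_k)\Big)=\langle h,T^{n-1}h\rangle_\pi\le\int e^V\,d\pi. \tag{11}$$

*One interval.* For an interval $J\subset A$, put

$$q=\pi(J),\qquad n_J=\sum_{k=1}^n\mathbb 1_J(x_k),\qquad w_J=\sum_{k=1}^nw_k\mathbb 1_J(x_k).$$

Let $g\in\mathbb L^2(\pi)$ have mean $\bar g$. Integrate $g^2\le2\bar g^2+2(g-\bar g)^2$ and $\bar g^2\le2g^2+2(g-\bar g)^2$ over $J$. Since $\|g\|_\pi^2=\bar g^2+\operatorname{Var}_\pi(g)$, this gives

$$\int_Jg^2\,d\pi\le2q\|g\|_\pi^2+2\operatorname{Var}_\pi(g),\qquad q\|g\|_\pi^2\le2\int_Jg^2\,d\pi+3\operatorname{Var}_\pi(g).$$

So (10) holds for $V=\frac\delta2(\mathbb 1_J-2q)$ and for $V=\frac\delta3(q-2\cdot\mathbb 1_J)$. In both cases $e^V\le2$. By (11) and Markov's inequality,

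$$\mathbb P(n_J>3nq)\le2e^{-\delta nq/2},\qquad\mathbb P(n_J<nq/4)\le2e^{-\delta nq/6}.$$

Successive conditioning in (8) gives $\mathbb E\exp(w_J/v-n_J)\le1$, so that $\mathbb P\big(w_J>v(n_J+nq)\big)\le e^{-nq}$. Outside an event of probability at most $5e^{-\delta n\pi(J)/6}$, we therefore have

$$n_J\ge\tfrac14\,n\pi(J)\qquad\text{and}\qquad w_J\le4vn\,\pi(J). \tag{12}$$

*All functions of $\mathcal S_n$.* Take $\ell$ and $\mathcal J$ from (P2) with $\epsilon^2=\pi_0/(4\pi_1)$, and set $c_0=\theta\pi_0/(18\ell)$. Let $\Omega_n$ be the event that (12) holds for every $J\in\mathcal J$. Since $\pi(J)\ge\pi_0/(\ell N_n)$, condition (9) gives $\delta n\pi(J)/6\ge3\ln n$. Hence

$$\mathbb P(\Omega_n^c)\le5\ell N_n\,n^{-3}\le5\ell\,n^{-2}.$$

For $t\in\mathcal S_n$, let $\underline t$ and $\overline t$ be the step functions equal to $\inf_J|t|$ and $\sup_J|t|$ on each $J\in\mathcal J$, and to zero outside $A$. By (5),

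$$\|\overline t-\underline t\|_\pi^2\le\pi_1\epsilon^2\|t\|^2\le\tfrac14\|t\|_\pi^2 .$$

As $\underline t\le|t|\le\overline t$, it follows that $\|\underline t\|_\pi\ge\frac12\|t\|_\pi$ and $\|\overline t\|_\pi\le\frac32\|t\|_\pi$. On $\Omega_n$, summing (12) over the intervals gives

$$\|t\|_n^2\ge\tfrac14\|\underline t\|_\pi^2\ge\tfrac1{16}\|t\|_\pi^2,\qquad\sum_{k=1}^nw_kt^2(x_k)\le4vn\|\overline t\|_\pi^2\le9vn\|t\|_\pi^2 .\qquad\square$$

## References

[1] Abbasi-Yadkori, Y., Pál, D. and Szepesvári, C. (2011). Improved algorithms for linear stochastic bandits. *Adv. Neural Inf. Process. Syst.* **24**.

[2] Baraud, Y., Comte, F. and Viennet, G. (2001). Adaptive estimation in autoregression or β-mixing regression via model selection. *Ann. Statist.* **29** 839–875.

[3] Baraud, Y., Comte, F. and Viennet, G. (2001). Model selection for (auto-)regression with dependent data. *ESAIM Probab. Statist.* **5** 33–49.

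[4] Bass, R.F. and Gröchenig, K. (2004). Random sampling of multivariate trigonometric polynomials. *SIAM J. Math. Anal.* **36** 773–795.

[5] Cattiaux, P. and Guillin, A. (2008). Deviation bounds for additive functionals of Markov processes. *ESAIM Probab. Statist.* **12** 12–29.

[6] Cohen, A., Daubechies, I. and Vial, P. (1993). Wavelets on the interval and fast wavelet transforms. *Appl. Comput. Harmon. Anal.* **1** 54–81.

[7] Comte, F. and Genon-Catalot, V. (2020). Nonparametric drift estimation for i.i.d. paths of stochastic differential equations. *Ann. Statist.* **48** 3336–3365.

[8] Comte, F. and Genon-Catalot, V. (2021). Drift estimation on non compact support for diffusion models. *Stochastic Process. Appl.* **134** 174–207.

[9] Comte, F., Genon-Catalot, V. and Rozenholc, Y. (2007). Penalized nonparametric mean square estimation of the coefficients of diffusion processes. *Bernoulli* **13** 514–543.

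[10] de la Peña, V.H., Klass, M.J. and Lai, T.L. (2007). Pseudo-maximization and self-normalized processes. *Probab. Surv.* **4** 172–192.

[11] Ella-Mintsa, E.-M. (2026). Nonparametric estimation of the diffusion coefficient of an ergodic diffusion process on non-compact supports under Osgood's conditions. arXiv:2607.10230.

[12] Hoffmann, M. (1999). Adaptive estimation in diffusion processes. *Stochastic Process. Appl.* **79** 135–163.

[13] Hsu, D., Kakade, S.M. and Zhang, T. (2012). A tail inequality for quadratic forms of subgaussian random vectors. *Electron. Commun. Probab.* **17**, no. 52.

[14] Lezaud, P. (1998). Chernoff-type bound for finite Markov chains. *Ann. Appl. Probab.* **8** 849–867.

[15] Löcherbach, E., Loukianova, D. and Loukianov, O. (2011). Penalized nonparametric drift estimation for a continuously observed one-dimensional diffusion process. *ESAIM Probab. Statist.* **15** 197–216.

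[16] Loukianova, D., Loukianov, O. and Song, S. (2009). Poincaré inequality and exponential integrability of hitting times for linear diffusions. arXiv:0907.0762.

[17] Schmisser, E. (2019). Non parametric estimation of the diffusion coefficients of a diffusion with jumps. *Stochastic Process. Appl.* **129** 5364–5405.

[18] Tropp, J.A. (2012). User-friendly tail bounds for sums of random matrices. *Found. Comput. Math.* **12** 389–434.

[19] Wu, L. (2000). A deviation inequality for non-reversible Markov processes. *Ann. Inst. H. Poincaré Probab. Statist.* **36** 435–445.
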